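\documentclass[11pt]{amsart}
\usepackage[textheight=615pt, textwidth=360pt, hmarginratio={1:1}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Pet}{\mathbf{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Intersection Cohomology of Peterson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Peterson variety is paved by affine cells, is a degeneration of a smooth toric variety, and has a positive Schubert calculus. We prove that its intersection cohomology is nevertheless neither even nor of Hodge--Tate type in general. In each classical type, odd classes appear by rank six, the Hodge level grows linearly with the rank, and the odd part is exponentially larger than the ordinary cohomology. Hence Kazhdan--Lusztig parity fails, and no analogue of a Bott--Samelson resolution exists. The classes come from a transversality theorem for Schubert varieties indexed by certain Coxeter elements. They include the primitive cohomology of Calabi--Yau hypersurfaces of every dimension.
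\end{abstract}
\maketitle

\section{Introduction}

The positivity theory of flag manifolds rests on three geometric facts. Schubert varieties can be moved into transversal position. They are resolved by Bott--Samelson varieties, which are paved by affine spaces. Finally, their local and global intersection cohomology lives in even degrees and is of Hodge--Tate type \cite{KL:duality}. The first fact makes the Schubert structure constants positive, and the other two underlie the positivity of Kazhdan--Lusztig polynomials.

One would like to know how much of this theory carries over to Hessenberg varieties, and the Peterson variety is the standard test case. At the level of ordinary cohomology it behaves as well as possible. It has an affine paving \cite{tymoczko,balibanu}, and it is a flat degeneration of the permutohedral variety \cite{AFZ}. Its real cohomology satisfies Poincar\'e duality, hard Lefschetz and the Hodge--Riemann relations \cite{AHMMS}, and its rational cohomology ring is that of a toric orbifold \cite{AZ}. Goldin, Mihalcea and Singh \cite{GMS} proved that its equivariant Schubert calculus is Graham positive in all Lie types, and proposed this as a first step in the study of positivity and transversality on Hessenberg varieties.

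The Peterson variety is singular; see \cite{kostant,IY}. In this paper we show that the analogy with Schubert varieties ends at ordinary cohomology: the second and third facts above are false for Peterson varieties, in every classical type. We now state the results.

Let $G$ be a complex semisimple group of rank $n$, with opposite Borel subgroups $B,B^-$, simple roots $\Delta$, and longest Weyl group element $w_0$. Let $e$ be a sum of nonzero simple root vectors, one for each simple root, and let $G^e$ be its centralizer. The Peterson variety $\Pet\subset G/B$ is the closure of the open cell
\[
\Pet^\circ:=G^e.w_0B\simeq\IC^n .
\]
Its cohomology has dimension $2^n$. The intersection cohomology $IH^k(\Pet)$ is a pure Hodge structure of weight $k$, and we write $Ih^{p,q}(\Pet)$ for its Hodge numbers. As $\Pet$ is rational, $Ih^{k,0}(\Pet)=0$ for $k>0$. Thus $3$ is the lowest odd degree that can occur, and $(r,1)$ is the most unbalanced Hodge type that can occur in degree $r+1$.

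\begin{thm}[Failure of parity]\label{thm:main}
Let $G$ be simple of classical type and of rank $n$.
\begin{enumerate}
\item[(a)] $IH^3(\Pet)\neq0$ in types $A_n,C_n$ for $n\ge6$, and in types $B_n,D_n$ for $n\ge5$.
\item[(b)] $Ih^{r,1}(\Pet)\ne0$ for every integer $r$ with $2\le r\le(\sqrt2-1)n-1$.
\item[(c)] For large $n$, the odd part of $IH^*(\Pet)$ has dimension at least $(2.2)^n$.
\item[(d)] Let $r=2$ in the cases of (a), or let $r$ be as in (b). Then the local intersection cohomology of $\Pet$ is nonzero in degree $r-1$ at the general point of some Peterson cell of codimension $r$.
\end{enumerate}
\end{thm}

Intersection cohomology is unchanged by normalization, so these classes are not caused by the non-normality of $\Pet$. They persist on every variety that covers $\Pet$.

\begin{cor}\label{cor:noBS}
In the cases of Theorem~\ref{thm:main}(a), every smooth projective variety $M$ with a surjective morphism to $\Pet$ has $H^3(M;\IQ)\neq0$. In particular, no resolution of $\Pet$ has an affine paving, and $\Pet$ is not the image of a Schubert variety or of a projective toric variety.
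\end{cor}

The closest precedent known to us is the example of Bernstein and Kazhdan \cite[Appendix]{KL:fixed}, who found an elliptic curve in an affine Springer fiber. Here the variety itself is paved by affine spaces, and the phenomenon is invisible in its ordinary cohomology.

The proof has two parts. The first holds in all Lie types. For $I\subset\Delta$, let $w_I$ be the longest element of the corresponding parabolic subgroup of the Weyl group, and set
\[
Y_I:=\Pet\cap B^-w_IB/B,\qquad Y_I^\circ:=\Pet^\circ\cap Y_I .
\]
By a theorem of Peterson, the coordinate ring of the scheme $Y_I$ is the quantum cohomology ring of a partial flag manifold of the Langlands dual group; see \cite{kostant,rietsch,chow}. (Our proofs do not use this.) Write $H^k_\pure(Y)$ for the weight $k$ quotient of the compactly supported cohomology $H^k_c(Y;\IQ)$.

\begin{thm}[Embedding Theorem]\label{thm:embedintro}
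For any $G$ and any $k$, there is an embedding of Hodge structures
\[
\bigoplus_{I\subset\Delta}H^k_\pure(Y_I^\circ)\hookrightarrow IH^k(\Pet).
\]
\end{thm}

See Theorem~\ref{thm:embed} below. This part is formal. It combines Kirwan's decomposition of intersection cohomology under a torus action \cite{kirwan} with a weight argument of the kind used by Weber \cite{weber}. Braden's theorem \cite{braden} then gives the local statement.

The second part finds strata whose cohomology can be computed. The positive basis of \cite{GMS} is obtained by restricting to $\Pet$ the classes of the opposite Schubert varieties $X^{v_I}$, where $v_I$ is a Coxeter element for $I$. We study the intersections themselves. Let $G$ be classical, with simple roots labelled as in Bourbaki. Call $I$ an \emph{outer subset} if $|I|\le n-2$ and
\[
I=\{\alpha_1,\ldots,\alpha_a\}\sqcup\{\alpha_{n-b+1},\ldots,\alpha_n\},\qquad a,b\ge0,
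\]
where $b=0$ unless $G$ has type $A$. For such $I$ we take
\[
v_I:=(s_a\cdots s_2s_1)(s_{n-b+1}\cdots s_{n-1}s_n).
\]

\begin{thm}[Transversality]\label{thm:transintro}
Let $I$ be an outer subset and $r=n-|I|$. Then $X^{v_I}$ meets $\Pet^\circ$ transversally at every common point other than $w_0B$. The intersection is the affine cone over an explicit quasi-smooth weighted complete intersection $Z_I$ of dimension $r-1$, and
\[
H^{r-1}_\prim(Z_I)(-1)\hookrightarrow IH^{r+1}(\Pet).
\]
\end{thm}

This is proved in Theorem~\ref{thm:trans} and Corollary~\ref{cor:prim}. Kleiman's theorem does not apply, because neither variety is moved. We translate the statement into one about polynomials, and prove it by the differentiation argument of the Mason--Stothers theorem \cite{stothers,mason}. For $SL_7$, one of the $Z_I$ is the elliptic curve
\[
y^2=x^3+6x^2+2x .
\]
For $SL_{11}$ one obtains a K3 surface, and for $SL_{16}$ a Calabi--Yau threefold, both with quotient singularities; see Example~\ref{ex:CY}.

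Our results are lower bounds. We do not determine $IH^*(\Pet)$, we do not claim that the ranks in Theorem~\ref{thm:main}(a) are the smallest possible, and we do not decide parity in the exceptional types.

{\em Conventions.} We work over $\IC$, and all cohomology has rational coefficients. Intersections carry the reduced structure unless stated otherwise. All pure Hodge structures that occur are polarizable, so short exact sequences of them split.

\section{Intersection cohomology}\label{sec:IH}

For an algebraic set $Y$, the group $H^k_c(Y)$ has a mixed Hodge structure of weights at most $k$, whose Hodge types $(p,q)$ satisfy $p,q\le\dim Y$; see \cite[\S8.2]{deligne}. We put $H^k_\pure(Y):=\gr^W_kH^k_c(Y)$. The functor $\gr^W_k$ is exact, so an open subset $Y'\subset Y$ gives an exact sequence
\begin{equation}\label{E:pure}
0\to H^k_\pure(Y')\to H^k_\pure(Y)\to H^k_\pure(Y\setminus Y').
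\end{equation}

Let $X$ be an irreducible projective variety of dimension $d$. We normalize its intersection complex $\cI_X$ to be the constant sheaf in degree $0$ on the smooth locus, so that $IH^k(X)=H^k(X,\cI_X)$. The local intersection cohomology in degree $q$ is the stalk of the cohomology sheaf $\cH^q(\cI_X)$. The complex $\cI_X[d]$ is Verdier self-dual, and
\begin{equation}\label{E:support}
\dim\operatorname{supp}\cH^q(\cI_X)\le d-q-1\qquad\text{for }q>0.
\end{equation}

\begin{lemma}\label{lemma:summand}
Let $\pi:M\to X$ be a surjective morphism from a smooth projective variety, and let $Y\subset X$ be locally closed. Then the mixed Hodge structure $H^k_c(Y,\cI_X)$ is a direct summand of $H^k_c(\pi^{-1}Y)$. In particular, its weights are at most $k$.
\end{lemma}
\begin{proof}
Over a dense open subset of $X$, the constant sheaf is a summand of $R^0\pi_*\IQ$. By the decomposition theorem for Hodge modules \cite{saito1,saito2}, $\cI_X$ is then a summand of $R\pi_*\IQ$. Restrict to $Y$ and use proper base change. For the last assertion, take $\pi$ to be a resolution.
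\end{proof}

The next lemma collects standard facts on weighted complete intersections; cf.~\cite{dolgachev}.

\begin{lemma}\label{lemma:cone}
Let $R=\IC[x_1,\ldots,x_{c+r}]/(\phi_1,\ldots,\phi_c)$ with $r\ge2$, where the $x_i$ and $\phi_j$ are homogeneous of positive degrees. Let $C^*$ be the complement of the origin in $\operatorname{Spec}R$, and assume that $d\phi_1,\ldots,d\phi_c$ are independent at each point of $C^*$. Set $Z=\operatorname{Proj}R$ and
\[
\kappa=\sum_j\deg\phi_j-\sum_i\deg x_i .
\]
\begin{enumerate}
\item[(a)] $R$ is a complete intersection domain of dimension $r$.
\item[(b)] $H^{r+1}_\pure(C^*)\simeq H^{r-1}_\prim(Z)(-1)$.
\item[(c)] For any dense open $C'\subset C^*$, the $(r,1)$ part of $H^{r+1}_\pure(C')$ has dimension $\dim R_\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each component of $\operatorname{Spec}R$ has dimension at least $r$, and $C^*$ is smooth of dimension $r$. So $R$ is a complete intersection that is regular in codimension one, hence normal. Its spectrum is connected because of the grading. This proves (a).

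The variety $Z=C^*/\IC^*$ has finite quotient singularities, so its cohomology is pure, and $h^{0,q}(Z)=\dim H^q(Z,\mathcal O_Z)$; see \cite[\S1]{steenbrink}. The weighted blow-up $E$ of $\operatorname{Spec}R$ at the origin is an orbifold line bundle over $Z$, and $C^*$ is the complement of its zero section. We get an exact sequence
\[
H^{r}(Z)\to H^{r+1}_c(C^*)\to H^{r+1}_c(E)=H^{r-1}(Z)(-1)\to H^{r+1}(Z),
\]
whose last map is the product with a nonzero multiple of an ample class. Taking weight $r+1$ gives (b).

Since $\dim Z=r-1$, every class of type $(r-1,0)$ is primitive. The canonical module of $R$ is $R(\kappa)$, so graded local duality \cite{GW} gives
\[
H^{r-1}(Z,\mathcal O_Z)=H^r_{\mathfrak m}(R)_0\simeq(R_\kappa)^*,
\]
where $\mathfrak m$ is the ideal of the origin. This proves (c) for $C'=C^*$. In general $C^*\setminus C'$ has dimension less than $r$, so its cohomology has no part of type $(r,1)$, and we conclude by \eqref{E:pure}.
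\end{proof}

\section{Flag manifolds and Peterson varieties}\label{sec:pet}

\subsection{Schubert cells}
Let $T=B\cap B^-$, let $W$ be the Weyl group, and let $h:\IC^*\to T$ be the sum of the positive coroots, with image $S$. The $S$-fixed points of $G/B$ are the points $wB$, $w\in W$. The Schubert cell $X_w^\circ=BwB/B$ consists of the points $x$ with $\lim_{s\to0}h(s)x=wB$, and the opposite cell $X^{w,\circ}=B^-wB/B$ consists of those with $\lim_{s\to\infty}h(s)x=wB$. Their closures are denoted by $X_w$ and $X^w$.

Part (a) of the following proposition is a form of Kirwan's theorem \cite{kirwan}. We include a proof because we need it with Hodge structures.

\begin{prop}\label{prop:BB}
Let $X\subset G/B$ be an irreducible, closed, $S$-stable subvariety of dimension $d$.
\begin{enumerate}
\item[(a)] For every locally closed $B^-$-stable subset $\Omega\subset G/B$, the group $H^k_c(X\cap\Omega,\cI_X)$ is pure of weight $k$, and
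\[
H^k_c(X\cap\Omega,\cI_X)\simeq\bigoplus_{wB\in\Omega}H^k_c(X\cap X^{w,\circ},\cI_X).
\]
\item[(b)] The vector spaces $H^k_c(X\cap X^{w,\circ},\cI_X)$ and $H^{2d-k}_c(X\cap X_w^\circ,\cI_X)$ are dual.
\end{enumerate}
\end{prop}
\begin{proof}
Choose an $S$-equivariant projective resolution $\pi:M\to X$. For a component $F$ of $M^S$, let $M_F$ be the set of points whose limit as $s\to\infty$ lies in $F$. By \cite{BB1,BB2}, $F$ is smooth and projective, $M_F\to F$ is a bundle of affine spaces, and the $M_F$ can be ordered so that the union of each initial segment is closed. Thus $H^k_c(M_F)$ is pure of weight $k$. By the long exact sequence, so is $H^k_c$ of any locally closed union of the $M_F$.

Each $F$ maps to a single fixed point $wB$, and then $M_F$ maps into $X^{w,\circ}$. Hence $\pi^{-1}(X\cap\Omega)$ is such a union, and Lemma~\ref{lemma:summand} gives the purity in (a). Now filter $\Omega$ by closed subsets, adding one opposite cell at a time. The connecting maps in the resulting long exact sequences go between pure Hodge structures of different weights. They vanish, and the direct sum decomposition follows.

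For an $S$-equivariant constructible complex $\mathcal F$ on $G/B$, Braden's theorem \cite[Theorem~1]{braden} gives
\[
H^*_c(X_w^\circ,i^*\mathcal F)\simeq H^*(X^{w,\circ},j^!\mathcal F),
\]
where $i$ and $j$ are the inclusions. Take $\mathcal F=\cI_X$, extended by zero, and apply Verdier duality to the right side. This gives (b).
\end{proof}

\subsection{The Peterson variety and its strata}
We recall some facts from \cite[\S3, \S6, Appendix~A]{GMS}. Let $A$ be the centralizer of $e$ in the unipotent radical of $B$. The orbit map $u\mapsto uw_0B$ identifies $A$ with $\Pet^\circ$, which is a smooth open subset of $\Pet$. We have
\begin{equation}\label{E:hess}
\Pet=\Big\{gB\ \Big|\ Ad(g^{-1})e\in\mathfrak b\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_{-\alpha}\Big\}.
\end{equation}
The variety $\Pet$ is $S$-stable, with fixed points $w_IB$ for $I\subset\Delta$. The Peterson cells $\Pet_I^\circ:=\Pet\cap X^\circ_{w_I}$ are affine spaces of dimension $|I|$. Since $\Pet$ contains the limits of its $S$-orbits, it is also the disjoint union of the sets $Y_I=\Pet\cap X^{w_I,\circ}$.

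\begin{thm}[Embedding Theorem]\label{thm:embed}
Let $\Omega_1,\ldots,\Omega_m$ be pairwise disjoint, locally closed, $B^-$-stable subsets of $G/B$. There is an embedding of Hodge structures
\[
\bigoplus_jH^k_\pure(\Pet^\circ\cap\Omega_j)\hookrightarrow IH^k(\Pet).
\]
\end{thm}
\begin{proof}
Let $\Omega$ be one of the $\Omega_j$. As $\cI_\Pet$ is constant on $\Pet^\circ$, there is an exact sequence
\[
H^{k-1}_c\big((\Pet\setminus\Pet^\circ)\cap\Omega,\cI_\Pet\big)\to H^k_c(\Pet^\circ\cap\Omega)\to H^k_c(\Pet\cap\Omega,\cI_\Pet).
\]
The first term has weights less than $k$ by Lemma~\ref{lemma:summand}, and the last is pure of weight $k$. Therefore
\begin{equation}\label{E:inject}
H^k_\pure(\Pet^\circ\cap\Omega)\hookrightarrow H^k_c(\Pet\cap\Omega,\cI_\Pet).
\end{equation}
By Proposition~\ref{prop:BB}(a), applied to each $\Omega_j$ and to $G/B$, the sum over $j$ of the right sides is a direct summand of $IH^k(\Pet)$.
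\end{proof}

Taking the $\Omega_j$ to be the cells $X^{w_I,\circ}$ gives Theorem~\ref{thm:embedintro}. We next locate the singularities responsible for these classes.

\begin{lemma}\label{lemma:dim}
We have $\dim Y_I\le n-|I|$.
\end{lemma}
\begin{proof}
By \eqref{E:hess}, the component of $Ad(g^{-1})e$ in $\mathfrak g_{-\alpha}$ defines a section of a line bundle on $\Pet$, for each $\alpha\in\Delta$. Suppose that the sections with $\alpha\notin I$ vanish at $gB\in Y_I$. Then $e\in Ad(g)\mathfrak p_I$, where $P_I$ is the standard parabolic subgroup attached to $I$. The only Borel subalgebra containing $e$ is $\mathfrak b$, so $Ad(g)\mathfrak p_I\supset\mathfrak b$, and $g\in P_I$. Thus $gB\in X_{w_I}\cap X^{w_I,\circ}=\{w_IB\}$.

Every component of $Y_I$ is $S$-stable and closed in $X^{w_I,\circ}$, so it contains $w_IB$. This point is cut out by $n-|I|$ equations, and Krull's theorem gives the bound.
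\end{proof}

\begin{prop}\label{prop:local}
Suppose that $\dim Y_I^\circ=r\ge2$ and $H^{r+1}_\pure(Y_I^\circ)\ne0$. Then $|I|=n-r$, and $\cH^{r-1}(\cI_\Pet)$ is nonzero at the general point of $\Pet_I^\circ$.
\end{prop}
\begin{proof}
By \eqref{E:inject} and Proposition~\ref{prop:BB}(b), $H^{2n-r-1}_c(\Pet_I^\circ,\cI_\Pet)\neq0$. So
\[
H^p_c\big(\Pet_I^\circ,\cH^q(\cI_\Pet)\big)\ne0\quad\text{for some }p+q=2n-r-1.
\]
Lemma~\ref{lemma:dim} gives $p\le2|I|\le2n-2r$, hence $q\ge r-1>0$. Then \eqref{E:support} gives $p\le2(n-q-1)$, hence $q\le r-1$. We conclude that $q=r-1$ and $p=2|I|=2n-2r$. A constructible sheaf on $\Pet^\circ_I$ with nonzero $H_c^{2|I|}$ is nonzero at the general point.
\end{proof}

\section{Transversality}\label{sec:trans}

\subsection{A lemma on polynomials}
Let $\mathbb A_k$ be the affine space of polynomials $f=1+f_1z+\cdots+f_kz^k$, graded by $\deg f_j=j$.

\begin{lemma}\label{lemma:abc}
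Let $N\ge2$ and $k,l,m\ge1$.
\begin{enumerate}
\item[(a)] Let $(f,g)\in\mathbb A_k\times\mathbb A_l$ satisfy $fg\equiv1\pmod{z^N}$ and $(f,g)\neq(1,1)$. Then the coefficients of $z,z^2,\ldots,z^{N-1}$ in the product, viewed as functions on $\mathbb A_k\times\mathbb A_l$, have independent differentials at $(f,g)$.
\item[(b)] Let $f\in\mathbb A_m$ satisfy $f(z)f(-z)\equiv1\pmod{z^N}$ and $f\ne1$. Then the coefficients of $z^{2j}$ in $f(z)f(-z)$, for $0<2j<N$, have independent differentials at $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we must show that the space
\[
L:=\{ug+vf\mid\deg u<k,\ \deg v<l\}
\]
maps onto $\IC[z]/(z^{N-1})$. Let
\[
\gamma=\gcd(f,g),\qquad\mu=\min(k-\deg f,\ l-\deg g),\qquad c=\deg\gamma+\mu .
\]
Every element of $L$ is $\gamma$ times a polynomial of degree less than $k+l-c$. The pairs $(u,v)$ with $ug+vf=0$ are the pairs $(wf/\gamma,-wg/\gamma)$ with $\deg w<c$. So $\dim L=k+l-c$, and
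\[
L=\gamma\cdot\IC[z]_{<k+l-c}.
\]
Since $\gamma(0)\ne0$, the polynomial $\gamma$ is invertible modulo $z^{N-1}$. It therefore suffices to prove that $k+l-c\ge N-1$.

Write $fg=1+z^Np$. Here $p\neq0$, because $(f,g)\ne(1,1)$. Differentiating,
\[
f'g+fg'=z^{N-1}(Np+zp').
\]
The polynomial $Np+zp'$ is nonzero and has the same degree as $p$. It is divisible by $\gamma$, since $\gamma$ divides the left side and is prime to $z$. Hence
\[
\deg\gamma\le\deg p=\deg f+\deg g-N\le k+l-2\mu-N .
\]
This gives $k+l-c\ge N$ and proves (a).

For (b), write $\bar u(z)=u(-z)$, and let $P$ be an even polynomial with $P(0)=0$. By (a), applied to $(f,\bar f)\in\mathbb A_m\times\mathbb A_m$, there are polynomials $u,v$ of degree at most $m$, without constant term, such that $u\bar f+vf\equiv P\pmod{z^N}$. Average this congruence with its image under $z\mapsto-z$. The tangent vector $w=(u+\bar v)/2$ then satisfies $w\bar f+\bar wf\equiv P\pmod{z^N}$, as required.
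\end{proof}

\subsection{Intersections with Schubert varieties}
Let $G$ be classical, let $I$ be an outer subset with parameters $a,b$, and let $r=n-|I|\ge2$. Put $C_I:=\Pet^\circ\cap X^{v_I}$. In Appendix~\ref{app} we check that $C_I$ is the zero set of the equations in Table~\ref{table:eq}, with $w_0B$ as the origin. In type $D$ the extra variable $y$ has degree $n-1$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Type & Variables & Parameters & Equations\\ \hline
$A_n$ & $\mathbb A_k\times\mathbb A_l$ & $k=n-a,\ l=n-b$ & $fg\equiv1\bmod z^{n+1}$\\
$B_n$ & $\mathbb A_m$ & $m=n+r$ & $f\bar f\equiv1\bmod z^{2n+1}$\\
$C_n$ & $\mathbb A_m$ & $m=n+r-1$ & $f\bar f\equiv1\bmod z^{2n}$\\
$D_n$ & $\mathbb A_m\times\IC$ & $m=n+r-2$ & $f\bar f\equiv1+y^2z^{2n-2}\bmod z^{2n-1}$\\ \hline
\end{tabular}
\medskip
\caption{Equations of $C_I$, where $\bar f(z)=f(-z)$.}\label{table:eq}
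\end{table}

Comparing coefficients gives homogeneous equations. Their degrees are $1,2,\ldots,n$ in type $A$, $2,4,\ldots,2n$ in type $B$, and $2,4,\ldots,2n-2$ in types $C$ and $D$. In each case the variables outnumber the equations by $r$. Let $R_I$ be the graded ring with this presentation, and let $Z_I=\operatorname{Proj}R_I$.

\begin{thm}[Transversality]\label{thm:trans}
The defining equations of $R_I$ have independent differentials at every point of $C_I$ other than the origin. At these points $X^{v_I}$ is smooth and transversal to $\Pet^\circ$.
\end{thm}
\begin{proof}
In types $A$, $B$ and $C$, the first assertion is Lemma~\ref{lemma:abc}. In type $D$, note that $f=1$ forces $y=0$, so $f\ne1$ away from the origin. If $y=0$, apply Lemma~\ref{lemma:abc}(b) with $N=2n-1$. If $y\ne0$, apply it with $N=2n-2$ to all equations but the last. Those equations do not involve $y$, while the last one has nonzero $y$-derivative. This proves the first assertion.

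For $I=\emptyset$, Table~\ref{table:eq} presents $\Pet^\circ$ inside an affine space. For general $I$, the set $C_I$ is cut out in $\Pet^\circ$ by $|I|$ of the coordinates. By the first assertion, these coordinates have independent differentials on $\Pet^\circ$ along $C_I\setminus\{w_0B\}$. By Appendix~\ref{app}, they extend to functions on $X_{w_0}^\circ$ whose common zero set is $X^{v_I}\cap X_{w_0}^\circ$. The second assertion follows.
\end{proof}

\section{Hodge numbers and consequences}\label{sec:hodge}

By Theorem~\ref{thm:trans}, Lemma~\ref{lemma:cone} applies to $R_I$. Table~\ref{table:kappa} lists the integer $\kappa$ and the Hilbert series of $R_I$. We write the latter as $Q(t)/D(t)$, where
\[
Q(t)=\begin{bmatrix}k+l\\k\end{bmatrix}_t\ \text{ in type }A,\qquad
Q(t)=\prod_{j=1}^m(1+t^j)\ \text{ in types }B,C,D.
\]
The polynomial $Q$ is palindromic with nonnegative coefficients. Its degree $\delta$ is $kl$ in type $A$, and $\binom{m+1}2$ otherwise.

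\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Type & $\kappa$ & $D(t)$\\ \hline
$A_n$ & $\binom{n+1}2-\binom{k+1}2-\binom{l+1}2$ & $\prod_{j=n+1}^{k+l}(1-t^j)$\\
$B_n$ & $n(n+1)-\binom{m+1}2$ & $\prod_{j=n+1}^m(1-t^{2j})$\\
$C_n$ & $n(n-1)-\binom{m+1}2$ & $\prod_{j=n}^m(1-t^{2j})$\\
$D_n$ & $(n-1)^2-\binom{m+1}2$ & $(1-t^{n-1})\prod_{j=n}^m(1-t^{2j})$\\ \hline
\end{tabular}
\medskip
\caption{Numerical data of $R_I$.}\label{table:kappa}
\end{table}

\begin{cor}\label{cor:prim}
Let $I$ be an outer subset and $r=n-|I|$.
\begin{enumerate}
\item[(a)] The Hodge structure $H^{r-1}_\prim(Z_I)(-1)$ embeds in $IH^{r+1}(\Pet)$, and $Ih^{r,1}(\Pet)\ge\dim(R_I)_\kappa$.
\item[(b)] If $\kappa\ge0$, then $Ih^{r,1}(\Pet)\ne0$, and $\cH^{r-1}(\cI_\Pet)$ is nonzero at the general point of a Peterson cell of codimension $r$.
\item[(c)] If $\kappa\ge\delta/2$, then $Ih^{r,1}(\Pet)\ge Q(1)/(\delta+1)$.
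\end{enumerate}
\end{cor}
\begin{proof}
The point $w_0B$ is fixed by $B^-$. So Theorem~\ref{thm:embed} applies to $\Omega=X^{v_I}\setminus\{w_0B\}$, and (a) follows from Lemma~\ref{lemma:cone}.

The ring $R_I$ is a domain, and $f_1$ is a nonzero element of degree one. Hence $\dim(R_I)_j$ is positive and nondecreasing for $j\ge0$. This gives the first claim of (b). The irreducible variety $C_I$ is a union of strata $Y_J^\circ$, so one of them is open and dense in it. This stratum has dimension $r$ and avoids $w_0B$, and $H^{r+1}_\pure(Y^\circ_J)\ne0$ by Lemma~\ref{lemma:cone}(c). Proposition~\ref{prop:local} gives the second claim.

The series $1/D(t)$ has nonnegative coefficients and constant term $1$, so $\dim(R_I)_j$ is at least the coefficient of $t^j$ in $Q$. Since $Q$ is palindromic, its largest coefficient occurs in some degree $j\le\delta/2$. That coefficient is at least $Q(1)/(\delta+1)$, and (c) follows by monotonicity.
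\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), take $r=2$, with $(k,l)=(3,n-1)$ in type $A$. In types $A,B,C,D$ respectively, $\kappa$ equals
\[
n-6,\qquad\frac{n^2-3n-6}2,\qquad\frac{n^2-5n-2}2,\qquad\frac{n^2-5n+2}2 .
\]
These numbers are nonnegative in the stated ranges, so Corollary~\ref{cor:prim}(b) applies.

For (b) and (c), put $\nu=n+r+1$. In type $A$ choose $k,l$ with $k+l=\nu-1$ and $|k-l|\le1$. Then $\binom{k+1}2+\binom{l+1}2\le\nu^2/4$, so that
\begin{equation}\label{E:boundA}
\kappa\ge\frac{n^2}2-\frac{\nu^2}4,\qquad\delta\le\frac{\nu^2}4\qquad\text{in type }A.
\end{equation}
In types $B,C,D$ we have $m=\nu-1,\ \nu-2,\ \nu-3$ respectively.

The hypothesis of (b) says that $\nu\le\sqrt2\,n$. Then $\kappa\ge0$ in type $A$ by \eqref{E:boundA}. In types $B,C,D$ respectively, the number $\binom{m+1}2$ is at most
\[
n^2,\qquad\tfrac12(\sqrt2\,n-1)(\sqrt2\,n-2)\le n(n-1),\qquad\tfrac12(\sqrt2\,n-2)^2\le(n-1)^2,
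\]
so again $\kappa\ge0$. Corollary~\ref{cor:prim}(b) now gives (b), and it also gives (d) in all cases.

For (c), let $n$ be large, and choose $r$ even with
\[
\frac{2n}{\sqrt3}-4<\nu\le\frac{2n}{\sqrt3}-2 .
\]
Then $2\le r\le n$ and $3\nu^2\le4(n-1)^2$. In type $A$, \eqref{E:boundA} gives $\kappa\ge\nu^2/8\ge\delta/2$. In the other types $\delta\le\nu^2/2$, and
\[
\kappa\ge(n-1)^2-\delta\ge\tfrac34\nu^2-\delta\ge\delta/2 .
\]
In all types $Q(1)\ge2^{\nu-3}/\nu$. By Corollary~\ref{cor:prim}(c), $Ih^{r,1}(\Pet)$ is at least a positive constant times $n^{-3}\,2^{2n/\sqrt3}$. The degree $r+1$ is odd and $2^{2/\sqrt3}>2.22$, so (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noBS}]
By Lemma~\ref{lemma:summand}, $IH^3(\Pet)$ is a summand of $H^3(M)$. A projective variety with an affine paving has no odd cohomology. Schubert varieties and projective toric varieties have projective resolutions with affine pavings, so they cannot map onto $\Pet$.
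\end{proof}

\begin{example}\label{ex:CY}
In type $A_n$, take $l=n-1$ and $3\le k\le n$. Eliminating $g$ presents $Z_I$ as the hypersurface of degree $n$
\[
[z^n]\ \frac1{1+f_1z+\cdots+f_kz^k}=0\qquad\text{in }\IP(1,2,\ldots,k),
\]
where $[z^n]$ denotes the coefficient of $z^n$. It is quasi-smooth by Theorem~\ref{thm:trans}, and $\kappa=n-\binom{k+1}2$. For $n=\binom{k+1}2$ it is a Calabi--Yau hypersurface of dimension $k-2$, and its primitive middle cohomology occurs in $IH^k(\Pet)$. The cases $k=3,4,5$ correspond to $SL_7$, $SL_{11}$ and $SL_{16}$. For $SL_7$ the equation is
\[
f_1^6-5f_1^4f_2+6f_1^2f_2^2-f_2^3+4f_1^3f_3-6f_1f_2f_3+f_3^2=0 .
\]
On the chart $f_1=1$, the substitution $x=f_2-1$, $y=f_3-3f_2+2$ turns it into $y^2=x^3+6x^2+2x$.
\end{example}

\begin{rem}
In type $A$ the contributions of the different pairs $(k,l)$ add up. Indeed, the conditions $\deg f=k$ and $\deg g=l$ define a dense open subset of $C_I$, and these subsets are cut out by pairwise disjoint $B^-$-stable sets. Theorem~\ref{thm:embed} and Lemma~\ref{lemma:cone}(c) show that $Ih^{r,1}(\Pet)$ is at least the sum of $\dim(R_I)_\kappa$ over all outer $I$ with $|I|=n-r$. For $SL_7$, the pairs $(3,5)$, $(4,4)$ and $(5,3)$ each give a curve of genus one, so $\dim IH^3(\Pet)\ge6$.
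\end{rem}

\appendix
\section{The open Peterson cell for classical groups}\label{app}

We verify Table~\ref{table:eq}. Let $N=n+1,\ 2n+1,\ 2n,\ 2n-1$ in types $A_n,B_n,C_n,D_n$ respectively. Let $V=\IC[z]/(z^N)$ in the first three types, and $V=\IC[z]/(z^N)\oplus\IC\epsilon$ in type $D$, with $z\epsilon=0$. Grade $V$ by $\deg z^j=j$ and $\deg\epsilon=n-1$. In types $B,C,D$ define a bilinear form by
\[
\langle u,v\rangle=[z^{N-1}]\,u(z)v(-z),\qquad\langle u,\epsilon\rangle=\langle\epsilon,u\rangle=0,\qquad\langle\epsilon,\epsilon\rangle=-1,
\]
for $u,v\in\IC[z]/(z^N)$. It is nondegenerate, symmetric for odd $N$, and alternating for even $N$. Multiplication by $z$ is skew for it.

We take $G$ to be $SL(V)$, $SO(V)$ or $Sp(V)$, and $e$ to be multiplication by $z$. The stabilizers of the filtrations $(V_{\ge j})$ and $(V_{\le j})$ are opposite Borel subgroups $B$ and $B^-$. The operator $e$ has degree one and principal Jordan type, so it is a sum of nonzero simple root vectors.

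Attach to $gB$ the line $g(\IC z^{N-1})$. At $w_0B$ this line is $\IC\cdot1$. For $a\le n-2$, the variety $X^{s_a\cdots s_1}$ is the locus where the line lies in $V_{\le N-1-a}$. On $X_{w_0}^\circ$ the line has a unique generator with constant term $1$, and this locus is the zero set of its coefficients of $z^{N-a},\ldots,z^{N-1}$.

\subsection{Type A}
The group $A$ consists of the multiplications by elements $f\in1+zV$. Let $g=f^{-1}\in V$. At the point $fw_0B$ the line is $\IC f$, so this point lies in $X^{s_a\cdots s_1}$ if and only if $\deg f\le n-a$.

The hyperplane of the flag $fw_0B$ is $fV_{\le n-1}$, the kernel of the functional $u\mapsto[z^n](gu)$. The variety $X^{s_{n-b+1}\cdots s_n}$ is the locus where the hyperplane contains $V_{\le b-1}$. On $X_{w_0}^\circ$ it is the zero set of the values at $1,z,\ldots,z^{b-1}$ of the defining functional, normalized to equal $1$ at $z^n$. At $fw_0B$ these values are $g_n,\ldots,g_{n-b+1}$, so the condition is $\deg g\le n-b$.

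The two factors of $v_I$ have disjoint, commuting supports. By the subword property of the Bruhat order, $X^{v_I}$ is the intersection of the two varieties above. This gives the first row of Table~\ref{table:eq}.

\subsection{Types B and C}
Multiplication by $f\in1+zV$ preserves the form if and only if $f\bar f=1$ in $V$. These elements form $A$. The point $fw_0B$ lies in $X^{v_I}$ if and only if $\deg f\le N-1-a$. Since $a=n-r$, this bound is $n+r$ in type $B$ and $n+r-1$ in type $C$.

\subsection{Type D}
An endomorphism $u$ of $V$ that commutes with $z$, and for which $u-1$ strictly raises degrees, is given by
\[
u(1)=f+y\epsilon,\qquad u(\epsilon)=\epsilon+y'z^{N-1},
\]
with arbitrary $f\in\mathbb A_{N-1}$ and $y,y'\in\IC$. The conditions $\langle z^iu(1),u(1)\rangle=\langle z^i,1\rangle$ for $0\le i<N$ say that
\[
f\bar f\equiv1+y^2z^{N-1}\pmod{z^N}.
\]
The condition $\langle u(\epsilon),u(1)\rangle=0$ says that $y'=y$, and the remaining conditions for $u$ to be an isometry hold automatically. This describes $A$. The line at $uw_0B$ is spanned by $f+y\epsilon$. Here $N-1-a=n+r-2\ge\deg\epsilon$, so the point lies in $X^{v_I}$ if and only if $\deg f\le n+r-2$.

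\begin{thebibliography}{AHMMS}

\bibitem[AFZ]{AFZ} H.~Abe, N.~Fujita and H.~Zeng, \emph{Geometry of regular Hessenberg varieties}, Transform. Groups 25 (2020).

\bibitem[AZ]{AZ} H.~Abe and H.~Zeng, \emph{Peterson varieties and toric orbifolds associated to Cartan matrices}, preprint, 2023.

\bibitem[AHMMS]{AHMMS} T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai and T.~Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. 764 (2020).

\bibitem[Ba]{balibanu} A.~B\u{a}libanu, \emph{The Peterson variety and the wonderful compactification}, Represent. Theory 21 (2017).

\bibitem[BB1]{BB1} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BB2]{BB2} A.~Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. 24 (1976).

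\bibitem[Br]{braden} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[Ch]{chow} C.~H.~Chow, \emph{On D.~Peterson's presentation of quantum cohomology of $G/P$}, preprint, 2022.

\bibitem[De]{deligne} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Do]{dolgachev} I.~Dolgachev, \emph{Weighted projective varieties}, in Group Actions and Vector Fields, Lecture Notes in Math. 956, Springer, 1982.

\bibitem[GMS]{GMS} R.~Goldin, L.~Mihalcea and R.~Singh, \emph{Positivity of Peterson Schubert calculus}, arXiv preprint, 2021.

\bibitem[GW]{GW} S.~Goto and K.~Watanabe, \emph{On graded rings I}, J. Math. Soc. Japan 30 (1978).

\bibitem[IY]{IY} E.~Insko and A.~Yong, \emph{Patch ideals and Peterson varieties}, Transform. Groups 17 (2012).

\bibitem[KL1]{KL:duality} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980.

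\bibitem[KL2]{KL:fixed} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, with an appendix by J.~Bernstein and D.~Kazhdan, Israel J. Math. 62 (1988).

\bibitem[Ki]{kirwan} F.~Kirwan, \emph{Intersection homology and torus actions}, J. Amer. Math. Soc. 1 (1988).

\bibitem[Ko]{kostant} B.~Kostant, \emph{Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$}, Selecta Math. 2 (1996).

\bibitem[Ma]{mason} R.~C.~Mason, \emph{Diophantine Equations over Function Fields}, Cambridge Univ. Press, 1984.

\bibitem[Ri]{rietsch} K.~Rietsch, \emph{Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Sa1]{saito1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).

\bibitem[Sa2]{saito2} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

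\bibitem[Ste]{steenbrink} J.~H.~M.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem[Sto]{stothers} W.~W.~Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford 32 (1981).

\bibitem[Ty]{tymoczko} J.~Tymoczko, \emph{Paving Hessenberg varieties by affines}, Selecta Math. 13 (2007).

\bibitem[We]{weber} A.~Weber, \emph{Pure homology of algebraic varieties}, Topology 43 (2004).

\end{thebibliography}

\end{document}
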